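\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,a4}
\DeclareMathOperator{\Rea}{Re}
\newcommand{\Lap}{\mathcal L}
\newcommand{\La}{\Lambda}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}

\title{Asymptotics of the Urbanik semigroup without saddle points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Berg and L\'opez on the
behaviour for $t\to\infty$ of the Urbanik densities $e_c(t)$, $c>0$,
whose moments are $(n!)^c$. The relative error is written exactly as a
real integral, and the inequality $e^x-1\ge x$ then gives the theorem
with an explicit bound. The same method gives the behaviour for
$t\to0$ for all $c$ at once.
\end{abstract}

\section{Introduction}
For $c>0$ let
\begin{equation}\label{eq:def}
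e_c(t)=\frac1{2\pi}\int_{-\infty}^\infty t^{ix-1}\Gamma(1-ix)^c\,dx
=\frac1{2\pi i}\int_{V_1}t^{-z}\Gamma(z)^c\,dz,\quad t>0.
\end{equation}
Here $V_a$ is the line $\Rea z=a$, oriented upwards. Powers of $z$ and
of $\Gamma(z)$ in the right half-plane are formed with the holomorphic
logarithms that are real on $(0,\infty)$.

Urbanik \cite{U} showed that the $e_c$ are probability densities with
moments $(n!)^c$, and that they form a semigroup under product
convolution. For $c\le2$ Carleman's criterion shows that no other
measure on $[0,\infty)$ has these moments. Berg \cite{B1} found that
uniqueness fails for $c>2$, in which case $e_c(t)\,dt$ is called
S-indeterminate.

The behaviour of $e_c$ at both ends of the half-line was found by Berg
and L\'opez \cite{BL}. For large $t$ they move the contour in
\eqref{eq:def} to a line depending on $t$, insert Binet's formula, and
appeal to the saddle point expansion of \cite{LPP}, where the vanishing
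of the odd terms gives the order of the error. For small $t$ they
distinguish four cases according to the value of $c$. The extension in
\cite{B2} follows the same route. Janson \cite[Section 6]{J} applies
the saddle point method to densities with moments of Gamma type, and he
is credited in \cite{PV} with an independent proof of the asymptotics
at infinity. Patie and Vaidyanathan \cite{PV} obtain the leading term
for a wider class of semigroups from a closure theorem for Gaussian
tails. General inverse Mellin transforms of this kind are studied by
Kiro and Sodin \cite{KS}.

Our aim is to obtain the theorem at infinity, including its error term,
from an identity. The leading term has a single Gamma factor as its
Mellin transform. The quotient of the two Mellin transforms is the
exponential of the Laplace transform of a bounded function, and
inverting this relation gives the exact formula \eqref{eq:exact} below.
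There is no contour to move, no local expansion or tail estimate, and no
appeal to a theorem on asymptotics of integrals.

The ingredients have precedents. The use of Binet's formula at infinity
and of the functional equation of $\Gamma$ at zero comes from
\cite{BL}, and a different factorization of the semigroup was used in
\cite{B1}. Comparing a product of Gamma factors with a single one is a
classical device for Mellin--Barnes integrals, see \cite{Br} and
\cite[Chapter 2]{PK}; there the quotient is expanded asymptotically,
which leaves a contour integral to be estimated. Laplace representations
of Gamma quotients are studied by Karp and Prilepkina \cite{KP}, and for
integer $c$ our kernel $k(u)$ is an instance of their $P(u)/u$. Formula
\eqref{eq:half} is Burnside's form of Stirling's formula with its
remainder, cf.\ \cite{Q}, and the series defining $h$ is the one
familiar from compound Poisson laws. What we add is the observation that
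these combine into \eqref{eq:exact}, from which the theorem can be read
off.

\section{Main results}
For $c,t>0$ put
$$
m_c(t)=\frac{(2\pi)^{(c-1)/2}}{\sqrt c}\,
\frac{\exp(-ct^{1/c})}{t^{(c-1)/(2c)}}.
$$
Apart from the explicit bound \eqref{eq:bound}, the two theorems and the
corollary below are those of \cite{BL}.

\begin{thm}\label{thm:inf}
Let $c>0$. Then
\begin{equation}\label{eq:inf}
e_c(t)=m_c(t)\left[1+\mathcal O(t^{-1/c})\right],\quad t\to\infty.
\end{equation}
More precisely, with $K=(c+1/c)/12$,
\begin{equation}\label{eq:bound}
\left|\frac{e_c(t)}{m_c(t)}-1\right|\le
\exp\left(\frac{K}{t^{1/c}-1/(2c)}\right)-1
\quad\text{whenever } t^{1/c}>\frac1{2c}.
\end{equation}
\end{thm}

\begin{cor}\label{cor:indet}
If $c>2$, then $e_c(t)\,dt$ is S-indeterminate.
\end{cor}

\begin{thm}\label{thm:zero}
Let $c>0$ and $\La=\log(1/t)$. Then
$$
e_c(t)=\frac{\La^{c-1}}{\Gamma(c)}+\mathcal O(\La^{c-2}),\quad t\to0.
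$$
\end{thm}

\section{Proofs}
We write $\Lap f(z)=\int_0^\infty e^{-zu}f(u)\,du$ and
$f*g(u)=\int_0^u f(v)g(u-v)\,dv$. The following textbook facts about
$\Gamma$ will be used, see \cite{GR,NIST}.
\begin{enumerate}
\item[(a)] $\Gamma(x+iy)$ decays exponentially as $|y|\to\infty$,
uniformly for bounded $x$, and Mellin inversion of Euler's integral
gives
$$
e^{-s}=\frac1{2\pi i}\int_{V_a}s^{-w}\Gamma(w)\,dw,\quad a,s>0.
$$
\item[(b)] The duplication formula:
$\Gamma(z+\frac12)=2^{1-2z}\sqrt\pi\,\Gamma(2z)/\Gamma(z)$.
\item[(c)] Binet's formula:
$\Gamma(z)=\sqrt{2\pi}\,z^{z-1/2}e^{-z+\Lap\phi(z)}$ for $\Rea z>0$,
where
$$
\phi(u)=\frac1u\left(\frac12-\frac1u+\frac1{e^u-1}\right)
=\sum_{n=1}^\infty\frac2{u^2+4\pi^2n^2}\in\left(0,\tfrac1{12}\right).
$$
\end{enumerate}
We also need the convolution rule for Mellin transforms in the following
form.

\begin{lemma}\label{lem:conv}
Let $\Phi$ be integrable on $V_a$, let $e^{-au}h(u)$ be integrable on
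$(0,\infty)$, and put
$F(t)=\frac1{2\pi i}\int_{V_a}t^{-z}\Phi(z)\,dz$. Then
$$
\frac1{2\pi i}\int_{V_a}t^{-z}\Phi(z)\,\Lap h(z)\,dz
=\int_0^\infty F(te^u)h(u)\,du,\quad t>0.
$$
\end{lemma}

{\it Proof:} Both sides are iterated integrals of
$(2\pi i)^{-1}(te^u)^{-z}\Phi(z)h(u)$, which is absolutely integrable on
$V_a\times(0,\infty)$. $\quad\square$

\medskip
{\it Proof of Theorem~\ref{thm:inf}.}
Let $\Rea z>0$. Inserting (c) in (b) gives
\begin{equation}\label{eq:half}
\Gamma(z+\tfrac12)=\sqrt{2\pi}\,z^ze^{-z-\Lap\omega(z)},\qquad
\omega(u):=\phi(u)-\tfrac12\phi(u/2),
\end{equation}
and $|\omega|\le1/12$. The holomorphic logarithms of the two sides agree
for $z>0$, hence for $\Rea z>0$, so we may raise \eqref{eq:half} to the
power $c$. Divide the result by \eqref{eq:half} at the point $cz$. The
factor $z^{cz}e^{-cz}$ cancels, and we are left with
\begin{equation}\label{eq:factor}
\Gamma(z+\tfrac12)^c=\Phi(z)\,e^{\Lap k(z)},
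\end{equation}
where
$$
\Phi(z):=(2\pi)^{(c-1)/2}c^{-cz}\,\Gamma(cz+\tfrac12),\qquad
k(u):=\tfrac1c\,\omega(u/c)-c\,\omega(u).
$$

Since $|k|\le K$, the convolution powers of $k$ satisfy
$|k^{*n}(u)|\le K^nu^{n-1}/(n-1)!$. Hence
$h:=\sum_{n\ge1}k^{*n}/n!$ converges, and termwise integration gives
\begin{equation}\label{eq:h}
\int_0^\infty e^{-\lambda u}|h(u)|\,du\le e^{K/\lambda}-1
\quad(\lambda>0),\qquad e^{\Lap k(z)}=1+\Lap h(z).
\end{equation}

By (a) with $w=cz+\frac12$ and $s=ct^{1/c}$,
$$
F(t):=\frac1{2\pi i}\int_{V_{1/2}}t^{-z}\Phi(z)\,dz
=\frac{(2\pi)^{(c-1)/2}}{c}\,\sqrt s\,e^{-s}=\sqrt t\,m_c(t).
$$
Now replace $z$ by $z+\frac12$ in \eqref{eq:def}, and use
\eqref{eq:factor}, \eqref{eq:h} and Lemma~\ref{lem:conv}:
$$
\sqrt t\,e_c(t)
=\frac1{2\pi i}\int_{V_{1/2}}t^{-z}\Phi(z)\bigl(1+\Lap h(z)\bigr)\,dz
=F(t)+\int_0^\infty F(te^u)h(u)\,du.
$$
Division by $F(t)$ yields, for every $t>0$,
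\begin{equation}\label{eq:exact}
\frac{e_c(t)}{m_c(t)}-1=\int_0^\infty
\exp\left(\frac u{2c}-ct^{1/c}\bigl(e^{u/c}-1\bigr)\right)h(u)\,du.
\end{equation}
As $c(e^{u/c}-1)\ge u$, the exponential factor is at most
$e^{-\lambda u}$ with $\lambda=t^{1/c}-1/(2c)$. Thus \eqref{eq:h} gives
\eqref{eq:bound}, and \eqref{eq:inf} follows. $\quad\square$

\medskip
{\it Proof of Corollary~\ref{cor:indet}.}
Here we follow \cite{BL,B2}. Pedersen's version of Krein's criterion
\cite{P}, in the form used in \cite{B2}, says that a probability density
$f$ on $(0,\infty)$ with moments of all orders is S-indeterminate if
$$
\int_T^\infty\frac{\log f(x^2)}{1+x^2}\,dx>-\infty
$$
for some $T\ge0$. By Theorem~\ref{thm:inf},
$\log e_c(x^2)\sim-cx^{2/c}$ as $x\to\infty$, so the condition holds
when $2/c<1$. $\quad\square$

\medskip
{\it Proof of Theorem~\ref{thm:zero}.}
By Cauchy's theorem and the decay in (a), the line $V_1$ in
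\eqref{eq:def} can be replaced by any $V_a$ with $a>0$. The choices
$a=\frac12$ and $a=\frac32$ show that the probability density
$g(x):=e^xe_c(e^x)$ on $\mathbb R$ satisfies $g(x)\le Ce^{-|x|/2}$ for
some constant $C$. The choice $a=2$ gives
$$
te_c(t)=\frac1{2\pi i}\int_{V_1}t^{-z}\Gamma(z+1)^c\,dz.
$$
Now $\Gamma(z)^c=\Gamma(z+1)^cz^{-c}$, and $z^{-c}$ is the Laplace
transform of $u^{c-1}/\Gamma(c)$. For $t=e^{-\La}$ with $\La\ge1$,
Lemma~\ref{lem:conv} therefore gives
$$
e_c(t)=\frac1{\Gamma(c)}\int_0^\infty g(u-\La)u^{c-1}\,du
=\frac{\La^{c-1}}{\Gamma(c)}
\int_{-\La}^\infty\left(1+\frac x\La\right)^{c-1}g(x)\,dx.
$$
It remains to see that the last integral is $1+\mathcal O(1/\La)$. The
interval $(-\La,-\La/2)$ contributes at most $C\La e^{-\La/4}/c$. For
$x\ge-\La/2$, any $\xi$ between $1$ and $1+x/\La$ satisfies
$\frac12\le\xi\le1+|x|$, so the mean value theorem gives
$$
\left|\left(1+\frac x\La\right)^{c-1}-1\right|
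\le\frac{4|c-1|}{\La}\,|x|\,(1+|x|)^c.
$$
Because $g$ decays exponentially, the interval $(-\La/2,\infty)$
contributes
$$
\int_{-\La/2}^\infty g(x)\,dx+\mathcal O(1/\La)=1+\mathcal O(1/\La).
\quad\square
$$

\begin{rem}{\rm
Formula \eqref{eq:exact} also shows that the order of the error in
\eqref{eq:inf} is exact for $c\ne1$. Indeed, $|h(u)|\le Ke^{Ku}$, and
$h(0+)=k(0+)=(1/c-c)/24$ because $\omega(0+)=1/24$. Substituting
$u=vt^{-1/c}$ in \eqref{eq:exact} and using dominated convergence, we
get
$$
\lim_{t\to\infty}t^{1/c}\left(\frac{e_c(t)}{m_c(t)}-1\right)
=\frac{1-c^2}{24c}.
$$
For $c=2$ the value $-1/16$ agrees with the classical expansion of the
Bessel function in $e_2(t)=2K_0(2\sqrt t)$.}
\end{rem}

\end{document}
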